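\documentclass[fleqn]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\i{\mathrm i}
\def\e{\mathrm e}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Periodic dissipation by averaging]
{On the monodromy matrix of wave equations with time-periodic dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Wirth's theorem on the monodromy matrix of a periodically
damped wave equation. Variation of constants expresses this matrix as an average of
unitary matrices. The triangle inequality then gives contractivity for all non-zero
frequencies at once, and the trace of the same formula gives the eigenvalues near
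frequency zero.
\end{abstract}
\maketitle

The large-time behaviour of a wave equation can be very sensitive to oscillations of
its coefficients. A periodic propagation speed may produce exponential growth
\cite{Yag01}, and the decay theory for time-dependent dissipation in \cite{Wir06},
\cite{Wir07} restricts oscillations through bounds on derivatives. For the model
$$ u_{tt}-\Delta u+2b(t)u_t=0,\qquad b(t+T)=b(t)\ge0, $$
however, Wirth \cite{Wir08} recovered the decay rates which Matsumura \cite{Mat76} had
found for constant $b$. The main result behind this, \cite[Theorem~1.1]{Wir08}, describes
the monodromy matrix $\mathcal M(t,\xi)$ in three frequency zones, and each zone has its
own proof. Large frequencies are treated by two steps of diagonalisation. Intermediate
ones are treated by excluding the eigenvalues $\pm1$, followed by the spectral radius
formula and a covering argument. Small ones are treated by Floquet theory and by
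differentiating the fundamental solution twice in $|\xi|$. Girardi and Wirth \cite{GiWi20}
later applied the first two arguments to a Klein--Gordon model. Energy methods are also
available for oscillating dissipation. We mention the polar coordinates used by Ghisi and
Gobbino \cite{GhGo23} and the observability argument of Haraux \cite{Har89}, which
Kleinhenz \cite{Kle23} developed for time-dependent damping on compact manifolds. These
works concern energy decay and not the expansion of the eigenvalues.

The purpose of this note is to read off all three parts of Wirth's theorem from one
formula, which represents $\mathcal M(t,\xi)$ as an average of unitary matrices. No
division into zones is needed for contractivity, and the outcome is slightly stronger.
We obtain
$$ \|\mathcal M(t,\xi)\|\le\exp\big(-\delta T\min(1,|\xi|^2)\big) $$
for all $t$ and $\xi$, so that one need not pass to a power of $\mathcal M$. Moreover,
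$b$ need not be of bounded variation and may vanish on intervals.

The formula itself is not new. It is a matrix form of Kac's solution of the telegraph
equation \cite{Kac74}, which goes back to Goldstein \cite{Gol51} and was extended to
time-dependent damping by Kaplan \cite{Kap64}. We derive it in a few lines and use no
probability theory. The way we estimate it is modelled on the familiar fact that the
characteristic function of a probability density has modulus less than one away from
the origin. Our contribution is the application of these ideas to the monodromy matrix,
which we have not found in the literature.

Section~\ref{sec1} contains the complete proof of the main result, which is stated at
its end as Theorem~\ref{thm1}. Section~\ref{sec2} is not needed for that proof. There we
show how the energy estimates, the dispersive estimates and the diffusion phenomenon of
\cite{Wir08} follow from it (Theorems~\ref{thm2}, \ref{thm3} and~\ref{thm4}).

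\section{Representation of the monodromy matrix}\label{sec1}

Let $b\ge0$ be continuous, $T$-periodic and not identically zero. This includes all
coefficients admitted in \cite{Wir08}. We put
\begin{equation}
 \beta=\frac1T\int_0^Tb(s)\,\d s>0,\qquad
 \lambda(t)=\exp\Big(\int_0^tb(s)\,\d s\Big),\qquad r=|\xi|.
\end{equation}
The Fourier transform in $x\in\R^n$ turns the Cauchy problem
\begin{equation}\label{eq:CP}
 u_{tt}-\Delta u+2b(t)u_t=0,\qquad u(0,\cdot)=u_1,\quad u_t(0,\cdot)=u_2
\end{equation}
into $\hat u_{tt}+2b(t)\hat u_t+r^2\hat u=0$. With $\D_t=-\i\partial_t$, the vector
$V=(r\hat u,\D_t\hat u)^T$ therefore solves
\begin{equation}\label{eq:sys}
 \D_tV=A(t,\xi)V,\qquad A(t,\xi)=\begin{pmatrix}0&r\\r&2\i b(t)\end{pmatrix}.
\end{equation}
We write $\mathcal E(t,s,\xi)$ for the fundamental solution of \eqref{eq:sys} with
$\mathcal E(s,s,\xi)=I$, and $\mathcal M(t,\xi)=\mathcal E(t+T,t,\xi)$ for the monodromy
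matrix. Matrices carry the Euclidean operator norm.

\subsection{An average of unitary matrices}
Set
\begin{equation}
 J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 U(\tau)=\e^{\i r\tau J}=\cos(r\tau)I+\i\sin(r\tau)J.
\end{equation}
The matrices $S$ and $U(\tau)$ are unitary, and $JS=-SJ$ gives $U(\tau)S=SU(-\tau)$.

Fix $t$ and $\xi$. Since $\i A=\i rJ+bS-bI$, the matrix
$F(\tau)=\lambda(\tau)\lambda(t)^{-1}\mathcal E(\tau,t,\xi)$ solves $F'=(\i rJ+bS)F$ with
$F(t)=I$. By variation of constants,
\begin{equation}
 F(\tau)=U(\tau-t)+\int_t^\tau b(s)\,U(\tau-s)\,S\,F(s)\,\d s.
\end{equation}
We iterate this equation and put $\tau=t+T$. The term of order $j$ is the integral of the
product $U(t+T-s_j)S\cdots SU(s_2-s_1)SU(s_1-t)$ with respect to the positive measure
\begin{equation}
 \d\mu_j=b(s_1)\cdots b(s_j)\,\d s_1\cdots\d s_j
 \qquad\text{on}\quad\{t<s_1<\dots<s_j<t+T\}.
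\end{equation}
By symmetry $\mu_j$ has mass $(\beta T)^j/j!$, so the iteration converges. Moving all
factors $S$ to the left, we arrive at
\begin{equation}\label{eq:Kac}
 \e^{\beta T}\mathcal M(t,\xi)=\sum_{j=0}^\infty S^j\int U(X_j)\,\d\mu_j,
\end{equation}
where
\begin{equation}
 X_j=(s_1-t)-(s_2-s_1)+\dots+(-1)^j(t+T-s_j),\qquad |X_j|\le T.
\end{equation}
Here $X_0=T$, and $\mu_0$ is a unit point mass. The masses of the $\mu_j$ add up to
$\e^{\beta T}$. Thus $\mathcal M(t,\xi)$ is an average of unitary matrices, with weights
that do not depend on $\xi$.

\subsection{Estimate of the norm}
The triangle inequality in \eqref{eq:Kac} gives $\|\mathcal M(t,\xi)\|\le1$. To improve
on this, we evaluate a small piece of the term $j=1$ exactly.

Choose $m>0$ and $0<h\le T/2$ such that $b\ge m$ on some interval of length $2h$. A
translate of this interval by a multiple of $T$ has its midpoint in $[t,t+T]$, and then
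one of its halves lies in $[t,t+T]$. Call this half $K$. Then $m1_K\,\d s_1$ is a part of
$\mu_1$ of mass $mh$. As $X_1=2s_1-2t-T$ and $U$ is a unitary group, this part
contributes to \eqref{eq:Kac} a matrix of norm
\begin{equation}
 m\,\Big\|\int_KU(2s)\,\d s\Big\|
 =m\,\Big\|\int_{-h/2}^{h/2}U(2s)\,\d s\Big\|=m\,\frac{|\sin hr|}{r}.
\end{equation}
Everything else in \eqref{eq:Kac} is an integral of unitary matrices against positive
measures of total mass $\e^{\beta T}-mh$. Hence
\begin{equation}\label{eq:explicit}
 \|\mathcal M(t,\xi)\|\le1-mh\,\e^{-\beta T}\Big(1-\frac{|\sin hr|}{hr}\Big)
 \qquad\text{for all $t$ and all $r>0$}.
\end{equation}
The bracket is continuous and positive for $r>0$, behaves like $h^2r^2/6$ as $r\to0$, and
tends to $1$ as $r\to\infty$. It is therefore at least a positive multiple of
$\min(1,r^2)$. By $1-x\le\e^{-x}$, there is $\delta>0$ with
\begin{equation}\label{eq:norm}
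 \|\mathcal M(t,\xi)\|\le\exp\big(-\delta T\min(1,|\xi|^2)\big)
 \qquad\text{for all $t$ and $\xi$}.
\end{equation}

\subsection{Eigenvalues for small frequencies}
The identity $\mathcal M(t,\xi)\mathcal E(t,0,\xi)=\mathcal E(t,0,\xi)\mathcal M(0,\xi)$
shows that the eigenvalues do not depend on $t$, so let $t=0$. We have
$\trace U(\tau)=2\cos r\tau$ and $\trace SU(\tau)=0$. Taking the trace of \eqref{eq:Kac}
and using $|\cos x-1+x^2/2|\le x^4/24$ together with $|X_j|\le T$, we get
\begin{equation}
 d(r):=\tfrac12\,\e^{\beta T}\trace\mathcal M(0,\xi)
 =\sum_{j\text{ even}}\int\cos(rX_j)\,\d\mu_j
 =\cosh\beta T-\frac a2\,r^2+\mathcal O(r^4),
\end{equation}
where
\begin{equation}\label{eq:a}
 a=\sum_{j\text{ even}}\int X_j^2\,\d\mu_j\ge X_0^2=T^2>0.
\end{equation}
Liouville's formula gives $\det\mathcal M(0,\xi)=\e^{-2\beta T}$, so the characteristic
polynomial of $\e^{\beta T}\mathcal M(0,\xi)$ is $z^2-2d(r)z+1$. For small $r$ we have
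$d(r)>1$, and the roots are $\exp(\pm\arcosh d(r))$. The function $\arcosh$ is smooth near
$\cosh\beta T>1$ and has derivative $1/\sinh\beta T$ there. The eigenvalues
$\varkappa_1,\varkappa_2$ of $\mathcal M(0,\xi)$ thus satisfy
\begin{equation}\label{eq:eig}
 \log\varkappa_{1,2}(\xi)=-\beta T\pm\big(\beta T-\alpha_2Tr^2\big)+\mathcal O(r^4),
 \qquad \alpha_2=\frac a{2T\sinh\beta T}>0.
\end{equation}

\subsection{Summary of results}
Formulae \eqref{eq:norm} and \eqref{eq:eig} prove the following statement, which contains
\cite[Theorem~1.1]{Wir08}.

\begin{thm}\label{thm1}
Let $b\ge0$ be continuous, $T$-periodic and not identically zero. Then \eqref{eq:norm}
holds for some $\delta>0$, and the monodromy matrix has the following properties.
\begin{enumerate}
\item For every $N>0$,
$$ \sup_{|\xi|\ge N}\,\sup_t\|\mathcal M(t,\xi)\|<1. $$
\item For all $0<c\le N$ and every $k\ge1$, in particular for $k=1$,
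$$ \sup_{c\le|\xi|\le N}\,\sup_t\|\mathcal M^k(t,\xi)\|<1. $$
\item There is $\alpha_2>0$ such that, for $\xi\to0$, the two eigenvalues of
$\mathcal M(t,\xi)$ have the expansions
$$ \log\varkappa_1(\xi)=-\alpha_2T|\xi|^2+\mathcal O(|\xi|^4),\qquad
 \log\varkappa_2(\xi)=-2\beta T+\alpha_2T|\xi|^2+\mathcal O(|\xi|^4). $$
\end{enumerate}
\end{thm}

{\bf Remark.} The series \eqref{eq:a} can be summed. The number $X_j$ is the integral over
$[0,T]$ of the step function which starts at $1$ and changes sign at $s_1,\dots,s_j$. The
product of its values at two points $\theta<\tau$ is almost everywhere equal to
$\varepsilon(s_1)\cdots\varepsilon(s_j)$, where $\varepsilon=-1$ on $(\theta,\tau)$ and
$\varepsilon=1$ elsewhere. The $\mu_j$-integral of this product is
$(\beta T-2\int_\theta^\tau b)^j/j!$. Summation over even $j$ gives
\begin{equation}
 \alpha_2=\frac1{T\sinh\beta T}\int_0^T\!\!\int_0^\tau
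 \cosh\Big(\beta T-2\int_\theta^\tau b(s)\,\d s\Big)\,\d\theta\,\d\tau,
\end{equation}
which is the value found in \cite[Section~2.3]{Wir08}.

\section{Consequences for solutions}\label{sec2}

Throughout this section $t\ge0$, $u$ solves \eqref{eq:CP}, and $H=|\hat u_1|+|\hat u_2|$.
We may assume $\delta\le\beta$ in \eqref{eq:norm}. Note that $\lambda(t)\e^{-\beta t}$ is
periodic, so that $\lambda(t)\approx\e^{\beta t}$.

\subsection{Energy estimates}
Since $\partial_t|V|^2=-4b|V_2|^2\le0$, we have $\|\mathcal E(t,s,\xi)\|\le1$ for
$t\ge s$. Splitting $[s,t]$ into full periods and a remainder, we obtain from
\eqref{eq:norm}
\begin{equation}\label{eq:E}
 \|\mathcal E(t,s,\xi)\|\lesssim\exp\big(-\delta(t-s)\min(1,r^2)\big),\qquad t\ge s.
\end{equation}
In particular,
\begin{equation}\label{eq:high}
 r|\hat u|+|\hat u_t|\lesssim\e^{-\delta t}\big(r|\hat u_1|+|\hat u_2|\big),\qquad r\ge1.
\end{equation}
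For $0<r\le1$ let $e_1=(1,0)^T$ and $W=V-(0,\lambda^{-2}V_2(0))^T$. Then
$\partial_tW=\i AW+r\lambda^{-2}\hat u_2e_1$ and $W(0)=r\hat u_1e_1$, so
\begin{equation}
 r^{-1}W(t)=\hat u_1\,\mathcal E(t,0,\xi)e_1
 +\hat u_2\int_0^t\lambda^{-2}(s)\,\mathcal E(t,s,\xi)e_1\,\d s.
\end{equation}
The first component of the left-hand side is $\hat u$, which is therefore controlled by
\eqref{eq:E}. Integrating $\partial_t(\lambda^2\hat u_t)=-r^2\lambda^2\hat u$ then controls
$\hat u_t$. The result is
\begin{equation}\label{eq:low}
 |\hat u|\lesssim\e^{-\delta r^2t}H,\qquad
 |\hat u_t-\lambda^{-2}(t)\hat u_2|\lesssim r^2\e^{-\delta r^2t}H,\qquad r\le1.
\end{equation}
Plancherel's theorem turns \eqref{eq:high} and \eqref{eq:low} into the Matsumura-type
estimates of \cite{Wir08}.

\begin{thm}\label{thm2}
For $k,l\in\{0,1\}$ with $k+l\le1$,
$$ \|\nabla^k\partial_t^lu(t,\cdot)\|_{L^2}\lesssim(1+t)^{-\frac k2-l}
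 \big(\|u_1\|_{H^{k+l}}+\|u_2\|_{H^{k+l-1}}\big). $$
If $u$ is replaced by $\chi(|\D|)u$ on the left, where $\chi$ is bounded and vanishes near
$0$, then the decay is exponential.
\end{thm}

\subsection{Dispersive estimates}
Let $k,l$ be as above, $\sigma\ge0$ and $\langle\xi\rangle=(1+r^2)^{1/2}$. We combine
\eqref{eq:high} and \eqref{eq:low} into
\begin{equation}
 r^k|\partial_t^l\hat u|\lesssim
 \big(r^{k+2l}\e^{-\delta r^2t}1_{r\le1}+\e^{-\delta t}\langle\xi\rangle^{-\sigma}\big)
 \,\langle\xi\rangle^{\sigma+k+l-1}\big(\langle\xi\rangle|\hat u_1|+|\hat u_2|\big).
\end{equation}
For $1/\gamma=1/p-1/q$ and $\sigma>n/\gamma$, the first factor on the right has
$L^\gamma$-norm $\mathcal O((1+t)^{-k/2-l-n/(2\gamma)})$. The inequalities of H\"older and
Hausdorff--Young now give the next result, in which $H^{p,\sigma}$ is the Bessel potential
space of order $\sigma$ over $L^p$.

\begin{thm}\label{thm3}
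Let $1\le p\le2\le q\le\infty$ and $\sigma>n(1/p-1/q)$. For $k,l\in\{0,1\}$ with $k+l\le1$,
$$ \|\nabla^k\partial_t^lu(t,\cdot)\|_{L^q}\lesssim
 (1+t)^{-\frac k2-l-\frac n2(\frac1p-\frac1q)}
 \big(\|u_1\|_{H^{p,\sigma+k+l}}+\|u_2\|_{H^{p,\sigma+k+l-1}}\big). $$
\end{thm}

\subsection{Diffusion phenomenon}
Part (3) of Theorem~\ref{thm1} enters only in the comparison with the heat equation
\begin{equation}\label{eq:heat}
 w_t=\alpha_2\Delta w,\qquad
 w(0,\cdot)=w_0:=u_1+u_2\int_0^\infty\lambda^{-2}(s)\,\d s.
\end{equation}
For constant dissipation such comparisons are classical, see \cite{Nis97}; the periodic
case is \cite[Theorem~2.3]{Wir08}. The formula for $w_0$ in the arXiv text of \cite{Wir08}
has a different factor in front of $u_1$. This appears to be a misprint, since constants
solve the transformed equation at $\xi=0$.

\begin{thm}\label{thm4}
If $w$ solves \eqref{eq:heat}, then
$$ \|u(t,\cdot)-w(t,\cdot)\|_{L^2}\lesssim(1+t)^{-1}
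 \big(\|u_1\|_{H^1}+\|u_2\|_{L^2}\big). $$
\end{thm}

For the proof it suffices to show $|\hat u-\hat w|\lesssim(1+t)^{-1}H$. Fix a small $c>0$.
For $r\ge c$ both $\hat u$ and $\hat w$ decay exponentially, by \eqref{eq:high} and
\eqref{eq:low}. For $0<r\le c$ both $\hat u_t$ and $\hat w_t$ are
$\mathcal O((1+t)^{-1}H)$, so we need only consider the times $t=kT$, $k=0,1,2,\dots$. As
$V(kT)=\mathcal M^k(0,\xi)V(0)$ and $\varkappa_1\ne\varkappa_2$,
\begin{equation}
 \hat u(kT,\xi)=C\varkappa_1^k+(\hat u_1-C)\varkappa_2^k,\qquad
 C=\frac{\hat u(T,\xi)-\varkappa_2\hat u_1}{\varkappa_1-\varkappa_2}.
\end{equation}
By \eqref{eq:low} we have
$\hat u(T,\xi)=\hat u_1+\hat u_2\int_0^T\lambda^{-2}+\mathcal O(r^2H)$. Together with
\eqref{eq:eig} and $\int_0^T\lambda^{-2}=(1-\e^{-2\beta T})\int_0^\infty\lambda^{-2}$, this
gives $C=\hat w_0+\mathcal O(r^2H)$. If $c$ is small enough, then
$0<\varkappa_1\le\e^{-\alpha_2Tr^2/2}$ and $0<\varkappa_2\le\e^{-\beta T}$, and a second use
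of \eqref{eq:eig} yields
\begin{equation}
 |\hat u(kT,\xi)-\hat w(kT,\xi)|\lesssim
 \big((r^2+kr^4)\,\e^{-\alpha_2kTr^2/2}+\e^{-\beta kT}\big)H\lesssim(1+k)^{-1}H.
\end{equation}
This proves Theorem~\ref{thm4}.

\end{document}
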